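\documentclass[11pt]{article}
\usepackage{amssymb, mathtools, amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\restr}{\upharpoonright}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\DNC}{\mathsf{DNC}}
\newcommand{\pz}{$\Pi^0_1$\ }

\title{A short proof of the random join property\\ for complete theories of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias and Wang showed that if $z$ computes a completion of arithmetic, then every random $x<_T z$ joins to $z$ with some random $y<_T z$. We give a one-page proof, which also covers the truth-table and weak truth-table versions. The real $z$ is written into $y$ as a subsequence, at positions named by prefixes of $x$. The argument only needs $x$ to compute a diagonally noncomputable function.
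\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
By the G\"odel--Rosser theorem, no consistent completion of Peano arithmetic is computable. We regard these completions as infinite binary sequences, or \emph{reals}, and write $\PA$ for the class that they form. Each of them computes a member of every nonempty \pz class, and hence computes a real that is \emph{random} in the sense of Martin-L\"of.

The study of how the two kinds of reals interact goes back to \citet{Kucera}. \citet{BLN} proved that every $\PA$ degree is the join of two random degrees. \citet{BW} then showed that one of the two can be prescribed. Our purpose is to give a simpler proof of their theorem. Throughout, $\leq_r$ stands for any one of $\leq_T$, $\leq_{wtt}$, $\leq_{tt}$.

\begin{thm}[Barmpalias and Wang]\label{thm:main}
Suppose that $z\in\PA$ or, more generally, that $a\leq_r z$ for some $a\in\PA$. For every random $x\leq_r z$ there is a random $y<_r z$ with $x\oplus y\equiv_r z$.
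\end{thm}

The proof rests on one observation. Inside a suitable \pz class of randoms, a short prefix can determine a later bit only if the \emph{position} of that bit has low Kolmogorov complexity. A long prefix of $x$, read as a number, has high complexity. It is therefore a position at which we are free to write a bit of $z$.

Since $x$ only has to supply numbers of high complexity, it need not be random. Recall that a function $g$ is \emph{diagonally noncomputable}, or $\DNC$, if $g(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ halts. The same proof yields the following extension.

\begin{coro}\label{cor:dnc}
Theorem \ref{thm:main} holds for every $x\leq_r z$ such that $g\leq_r x$ for some $\DNC$ function $g$, whether or not $x$ is random.
\end{coro}

In \S\ref{sec:back} we state the standard facts that we need and describe the earlier arguments. The proof is in \S\ref{sec:proof}, and \S\ref{sec:end} discusses its limits.

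\section{Background and earlier work}\label{sec:back}
We write $w\restr_n$ for the string $w(0)\cdots w(n-1)$, and $y\oplus v$ for the real that has $y$ on the even positions and $v$ on the odd ones. A Turing reduction which is total on every oracle is a truth-table reduction. This and the other standard facts below can be found in \citep{DH}.

\subsection{PA reals and finite choice}
We use one classical property of $\PA$ reals, and recall its proof for completeness.

\begin{fact}\label{fact:choice}
Let $E$ be a \pz set of strings. There is an oracle procedure which, for every oracle $a$ and every nonempty finite list $F$ of strings, halts with some $s^a(F)\in F$, and which satisfies $s^a(F)\in E$ whenever $a\in\PA$ and $F\cap E\neq\emptyset$.
\end{fact}

\begin{proof}
By eliminating candidates one at a time, it suffices to treat $F=\{\tau,\tau'\}$. Let $\theta$ be the sentence ``at some stage $\tau$ has left $E$ and $\tau'$ has not yet left''. Output $\tau'$ if $\theta\in a$, and $\tau$ otherwise. If only $\tau'$ is in $E$, then $\theta$ is a true $\Sigma_1$ sentence, hence provable. If only $\tau$ is in $E$, then arithmetic refutes $\theta$ by inspecting the stages until $\tau'$ leaves.\footnote{If $\PA$ is taken to be the class of binary $\DNC$ functions, let $\varphi_e(e)$ be $0$ if $\tau$ leaves first and $1$ if $\tau'$ does, and output $\tau$ iff $a(e)=0$.}
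\end{proof}

\subsection{Kolmogorov complexity, random reals and DNC functions}\label{sec:K}
Let $K$ denote prefix-free complexity, and read $\log n$ as $\log_2(n+2)$. For strings $\sigma$ of length $n$ and numbers $j$ we have
\begin{equation}\label{eq:basic}
K(\sigma)\leq n+O(\log n)\qquad\text{and}\qquad K(j)=O(\log j).
\end{equation}
By the Levin--Schnorr theorem, $w$ is random iff $\exists c\ \forall m\ K(w\restr_m)\geq m-c$. We also use the fact that one half of a random cannot compute the other, a consequence of the theorem of \citet{vL}:
\begin{equation}\label{eq:halves}
\text{if $y\oplus v$ is random, then $y$ is random and $v\not\leq_T y$.}
\end{equation}
For Corollary \ref{cor:dnc} only, we need a result of \citet{KMS}. If $x$ computes a $\DNC$ function, then
\begin{equation}\label{eq:kms}
K(x\restr_{h(n)})\geq n-O(1)\quad\text{for some function $h\leq_T x$,}
\end{equation}
and $h$ can be taken computable if the $\DNC$ function is weak truth-table reducible to $x$.

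\subsection{Joins of random degrees}
\citet{BDM} gave a short proof of the theorem of \citet{BLN}, and strengthened it to truth-table equivalence for binary $\DNC$ functions. In these results both randoms may be chosen to suit $z$.

For a prescribed $x$, the only earlier proof known to us is that of \citet{BW}. They read $x$ as the code of a nested system of partitions, which splits the extensions of each string into two equal parts. Density estimates for a \pz tree of randoms and a hypergeometric tail bound show that one of the parts is unlikely to miss the tree. A Martin-L\"of test then shows that, for the system coded by $x$, this happens only finitely often. Finally $z$ steers a path through the tree, entering at each step the part that corresponds to its next bit.

We keep their plan of letting $z$ steer a path which $x$ helps to decode. The partition systems, their codes, the density estimates, the tail bound and the test are all replaced by Lemma \ref{lem:fixed}. We also prove that $y$ is \emph{strictly} below $z$, a point that is not discussed in the arXiv version of their paper. For $z\not\geq_T\emptyset'$ it is automatic, since randoms of $\PA$ degree compute $\emptyset'$ \citep{Stephan}, but for $z\geq_T\emptyset'$ it needs an argument.

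Our ingredients have precedents. Coding at positions that a class of positive measure leaves undetermined is in the spirit of \citet{BLN}, and is related to the indifferent sets of \citet{FMN}. The bound on the number of determined positions, in the proof of Lemma \ref{lem:fixed}, is a complexity version of the measure lower bound of \citet{Kucera}. The use of complex objects to escape small c.e.\ sets is familiar from \citet{KMS}.

\section{Random join property via free positions}\label{sec:proof}
Fix $c$ large enough that the \pz class
\[
P:=\{w : \forall m\ K(w\restr_m)\geq m-c\}
\]
is nonempty. All its members are random. Let $E$ be the set of prefixes of members of $P$. By compactness, $E$ is a \pz set of strings.

\subsection{Outline of the proof}
We build $w\in P$ by finite extensions. Given a prefix of length $n$, we turn $x\restr_{2n}$ into a position and use Fact \ref{fact:choice} to choose an extension in $E$ with the next bit of $z$ at that position. The only possible obstacle is that the prefix already determines this bit, and \S\ref{sec:count} rules that out. All coding positions are even, so the even half $y$ of $w$ is enough for decoding. The odd half witnesses that $y$ does not compute $z$.

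\subsection{Counting the fixed positions}\label{sec:count}
\begin{defi}
A string $\sigma$ \emph{fixes position $p$ to $i$} if $w(p)=i$ for every $w\in P$ extending $\sigma$. It \emph{fixes $p$} if it does so for some $i<2$.
\end{defi}
The first condition says that the \pz class $\{w\in P:\sigma\prec w,\ w(p)\neq i\}$ is empty. By compactness it is c.e.\ in $\sigma,p,i$.

\begin{lem}\label{lem:fixed}
If $\sigma\in E$ has length $n$ and fixes $p$, then $K(p)\leq n+O(\log n)$, with a constant that does not depend on $\sigma$ or $p$.
\end{lem}
\begin{proof}
Uniformly in $\sigma$, enumerate without repetition the positions $p_1,p_2,\dots$ that it fixes, along with their values. Say $p=p_j$. Then $K(p)\leq K(\sigma)+K(j)+O(1)$, so by \eqref{eq:basic} it suffices to show that $j=O(n)$.

Take $w\in P$ extending $\sigma$, and let $m:=1+\max\{p_1,\dots,p_j\}$. From $\sigma$ and $j$ we can compute $m$, as well as the places and values of $j$ bits of $w\restr_m$. So $w\restr_m$ is described by programs for $\sigma$ and $j$, followed by the other $m-j$ bits. This description is self-delimiting, as $m-j$ is known before these bits are read. Hence
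\[
m-c\ \leq\ K(w\restr_m)\ \leq\ K(\sigma)+K(j)+(m-j)+O(1).
\]
By \eqref{eq:basic} this gives $j\leq n+O(\log n)+O(\log j)$, and so $j=O(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:dnc}}
Let $a,x\leq_r z$, where $a\in\PA$ and $x$ is random. Define
\[
f(n):=\text{the number with binary expansion } 1\,(x\restr_{2n})\,0.
\]
Then $f(n)$ is even, $f(n)>n$, and $K(f(n))\geq 2n-O(1)$ because $x$ is random. By Lemma \ref{lem:fixed} there is $\ell_0$ such that
\begin{equation}\label{eq:free}
\text{no $\sigma\in E$ of length $n\geq\ell_0$ fixes $f(n)$.}
\end{equation}

\textbf{Construction.} Let $\ell_{k+1}:=f(\ell_k)+1$ and fix any $\sigma_0\in E$ of length $\ell_0$. Given $\sigma_k\in E$ of length $\ell_k$, let
\[
F_k:=\{\tau\succ\sigma_k : |\tau|=\ell_{k+1}\text{ and }\tau(f(\ell_k))=z(k)\}
\qquad\text{and}\qquad
\sigma_{k+1}:=s^a(F_k).
\]
By \eqref{eq:free} the set $F_k$ meets $E$, so $\sigma_{k+1}\in E$ by Fact \ref{fact:choice}. As $P$ is closed, $w:=\bigcup_k\sigma_k$ belongs to $P$. Write $w=y\oplus v$. By \eqref{eq:halves}, $y$ is random.

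\textbf{Verification.} We treat $\ell_0$ and $\sigma_0$ as constants.
\begin{enumerate}[(i)]
\item \emph{$z\leq_{tt}x\oplus y$.} We have $z(k)=y(f(\ell_k)/2)$, and the position $f(\ell_k)/2$ is computed from $x$ by a procedure that halts on every oracle.
\item \emph{$x\oplus y\leq_r z$.} If the construction is run with arbitrary reals in place of $a,x,z$, each $F_k$ is still a nonempty finite list of proper extensions of $\sigma_k$, and $s$ still returns one of them. So the construction is total, and $w\leq_{tt}a\oplus x\oplus z\leq_r z$. Thus $x,y,v\leq_r z$.
\item \emph{$z\not\leq_T y$.} We have $v\leq_T z$ by (ii), while $v\not\leq_T y$ by \eqref{eq:halves}.
\end{enumerate}
Hence $x\oplus y\equiv_r z$ and $y<_r z$, which proves Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:dnc}]
Take $h$ as in \eqref{eq:kms}, and use $x\restr_{h(2n)}$ in place of $x\restr_{2n}$ in the definition of $f$. Again $f(n)$ is even and $K(f(n))\geq 2n-O(1)$. By \eqref{eq:basic} and \eqref{eq:kms} we may choose $\ell_0$ so that, in addition to \eqref{eq:free}, all $n\geq \ell_0$ satisfy $h(2n)\geq n$, and hence $f(n)>n$. If $r$ is $tt$ or $wtt$, then $h$ is computable and the rest of the proof is unchanged. If $r$ is $T$, then $h\leq_T x$, and the same procedures give Turing reductions in (i) and (ii).
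\end{proof}

\section{Conclusion and discussion}\label{sec:end}
The random join property follows from a single compression argument, and the decoding consists of looking up one bit of $y$ for each bit of $z$. The cost is in the oracle-use, about which Theorem \ref{thm:main} makes no quantitative claim. Our lengths $\ell_k$ are computably bounded but grow like a tower of exponentials, and the coding of \citet{BW} is much more economical.

Some hypothesis on $x$ beyond noncomputability is necessary in Corollary \ref{cor:dnc}. Low $\PA$ degrees fail the join property \citep{Lewis}, and no $K$-trivial real joins an incomplete random to $\emptyset'$ \citep{DM}. We do not know whether $K$-triviality is the only obstacle: if $z$ has $\PA$ degree and $x<_T z$ is not $K$-trivial, must there be a random $y<_T z$ with $x\oplus y\equiv_T z$?

\end{document}
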